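# Event-triggered average consensus in near-diameter time on anonymous networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many rounds identical deterministic agents need to compute the average of their inputs by local broadcasts over a fixed undirected graph. For networks with $N$ agents and diameter $D\ge5$, the answer is $\Theta(D\log(2N/D))$. To our knowledge, the best previous guarantee in this model was linear in $N$, even for constant diameter. Our main construction is an event-triggered law that reaches the exact average in $O(D\log N)$ rounds and then falls silent. Each agent broadcasts at most $7\log_2N+3$ messages, each holding at most two real numbers and two small integers. The law needs no identifiers, port labels, randomness or global parameters, and it tolerates asynchronous delays. We also give finite-precision and terminating implementations. The lower bound holds even for binary inputs, unbounded messages and known network size.

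## 1 Introduction

This paper concerns the time that a network needs to reach average consensus. No algorithm can beat the diameter $D$ of the communication graph, and agents with unique identifiers can match it by flooding their inputs. Consensus protocols, however, are meant for identical agents that know nothing about the network. Their guarantees are expressed through the number of agents $N$ or a spectral gap, and can be polynomial in $N$ when $D$ is constant. Our goal is to find out how much of this gap is forced by anonymity.

*Literature review:* Local averaging reaches accuracy $\varepsilon$ in $O(N^2\log(N/\varepsilon))$ rounds (Nedić et al., 2009). Olshevsky (2017) reduces this to $O(N\log(N/\varepsilon))$ when the agents know $N$ up to a constant factor. Chebyshev acceleration depends on the square root of the Laplacian condition number (Scaman et al., 2017), which is of order $N$ for two cliques joined by an edge. Finite-time methods based on minimal polynomials (Sundaram and Hadjicostis, 2007) can also take order $N$ rounds. Hendrickx et al. (2014) show that $D$ linear iterations do not always suffice, even with centrally designed weights.

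The best deterministic bound we know for anonymous broadcast networks is $N+D-1$ rounds, with messages of polynomial size (Di Luna and Viglietta, 2023; Viglietta, 2024). It also covers changing graphs, and it is optimal as a function of $N$ alone. The recent sharp results on counting (Di Luna and Viglietta, 2026) are likewise linear in $N$. Di Luna and Baldoni (2015) prove a lower bound of $D+\Omega(\log N)$ for counting, using links that change over time.

Closest to our question is the theory of views (Yamashita and Kameda, 1996). When links carry port labels, Hendrickx (2014) shows that views need only be compared to depth $O(D\log(2N/D))$. This yields averaging in that many rounds if messages may contain entire views. Dereniowski et al. (2015) show that this depth is needed to tell views apart. Without port labels Hendrickx's bound fails: on a path with an added vertex adjacent to all others, $D=2$ but views keep separating for order $N$ rounds. A fast algorithm must therefore find the average before the agents can learn the structure of the network.

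Also related is the event-triggered design of Nowzari and Cortés (2016), which needs no global parameters and combines two triggers. One is driven by the disagreement between the values last broadcast by an agent and by its neighbors. The other forces an agent to rebroadcast when it hears from a neighbor shortly after its own broadcast. Forced rebroadcasts synchronize a set of agents that can grow at most $N$ times, which excludes Zeno behavior. That work proves convergence at a spectral rate and does not address optimal time.

We borrow the idea of triggering on local disagreement, without the Laplacian feedback, and our flooding rule resembles their forced rebroadcast. In our law, forced rebroadcasts organize the network around a set of root agents, and local disagreement decides whether it must be reorganized. Each reorganization halves the set of roots.

We also use several classical tools: echo waves (Chang, 1982), equal splitting of a load among the neighbors closer to a leader (Michail et al., 2013), and ratios of two conserved sums (Kempe et al., 2003). Attiya et al. (1988) eliminate candidates in logarithmically many phases on anonymous rings, where each candidate has only two adjacent rivals.

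*Statement of contributions:* Our first contribution is an event-triggered law that computes the exact average in $O(D\log N)$ rounds with $O(\log N)$ short broadcasts per agent. Its main new ingredient is a deterministic rule that halves a set of anonymous agents on any graph without knowing the size of the set. We extend the law to messages of $O(\log(N/\varepsilon))$ bits. Given a bound $U\ge D$, we also show that the agents can halt, and can solve $Q$ successive averaging problems in $O(U(Q+\log N))$ rounds.

Our second contribution is the tight bound $\Theta(D\log(2N/D))$ over all deterministic algorithms. The event-triggered law attains it whenever $D\le N^{1-c}$ for a fixed $c>0$. For the remaining diameters we attain it with long messages.

## 2 Preliminaries

Graphs are simple, undirected and connected, with at least two vertices. For $\mathcal G=(V,E)$, we write $\mathcal N_i$ for the set of neighbors of $i$ and $d_i=|\mathcal N_i|$. A *network* is a graph with an input $x_i\in\mathbb R$ at each vertex, or agent. Its average is $\bar x=\frac1N\sum_ix_i$.

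A *height function* is a map $h:V\to\mathbb Z_{\ge0}$ such that every agent of positive height has a neighbor of smaller height. The agents of height zero are the *roots*, and form a set $R$. The *parents* $\mathcal P_i$ and *children* $\mathcal C_i$ of $i$ are its neighbors of smaller and larger height, respectively. Let $p_i=|\mathcal P_i|$. A path is *descending* if each step goes to a parent.

Given scalar or vector *loads* $g_i$, define, from the largest height downwards,
$$y_i=g_i+\sum_{j\in\mathcal C_i}\frac{y_j}{p_j}.\tag{1}$$
Let $\pi(i,r)$ be the probability that a walk started at $i$, moving to a uniformly chosen parent at each step, ends at the root $r$. It is positive exactly when a descending path leads from $i$ to $r$. Expanding (1) over descending paths gives
$$y_r=\sum_{i\in V}\pi(i,r)g_i\quad(r\in R),\qquad \sum_{r\in R}\pi(i,r)=1,\qquad \sum_{r\in R}y_r=\sum_{i\in V}g_i.\tag{2}$$

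The *view* of agent $i$ at time $t$ is defined by $\nu_0(i)=(x_i,d_i)$ and
$$\nu_{t+1}(i)=\big(\nu_t(i),\ \text{the multiset of }\nu_t(j),\ j\in\mathcal N_i\big).$$
By induction, $\nu_t(i)$ determines the earlier views of $i$. For $a\le t$, it also determines the set of views $\nu_{t-a}(j)$ of the agents within distance $a$ of $i$. Equal views at time $t$ partition $V$ into *classes*, and each partition refines the previous one. If two consecutive partitions coincide, the recursion shows that all later ones do too (Norris, 1995).

## 3 Problem statement

All agents start at time $0$ and run the same deterministic program. Agent $i$ knows only $x_i$ and $d_i$. It communicates by broadcasting a message to all its neighbors. A receiver gets a separate copy of each broadcast but cannot tell which neighbor sent it.

Each copy arrives after a delay in $[\rho,1]$, where $\rho\in(0,1]$ is unknown to the agents. Messages on a link are processed in the order sent. The case $\rho=1$ is the *synchronous* model, in which time is counted in rounds. There, the state of agent $i$ at time $t$ under any algorithm is a function of $\nu_t(i)$, by induction on $t$.

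Agent $i$ maintains an estimate $\hat x_i$. An execution *settles by time $T$* if $\hat x_i(t)=\bar x$ for all $i$ and all $t\ge T$. We do not require halting, since without global information an agent can never exclude a distant input that it has not yet heard about.

Let $T^*(N,D)$ be the least $T$ such that some synchronous algorithm settles by time $T$ on every network with at most $N$ agents and diameter at most $D$. This algorithm may depend on $N$ and $D$. We seek the order of $T^*(N,D)$, and a fast law that uses few short messages and knows neither parameter.

## 4 Distributed trigger design

The design rests on two facts about height functions. The first says that local comparisons either certify the average or split the roots into two nonempty groups.

Take $g_i=(x_i,1)$ and write $y_r=(s_r,w_r)$ at the roots, so that $w_r\ge1$. Define
$$v_r=\frac{s_r}{w_r}\quad(r\in R),\qquad v_i=\max_{j\in\mathcal P_i}v_j\quad(i\notin R).\tag{3}$$
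The *disagreement trigger* of agent $i$ is the condition
$$v_j>v_i\quad\text{for some }j\in\mathcal N_i.\tag{4}$$

**Proposition 4.1 (Local detection of disagreement).**

(i) *If no agent satisfies (4), then $v_i=\bar x$ for all $i$.*

(ii) *Some root is not reached by any descending path that starts at an agent satisfying (4).*

*Proof.* In case (i), $v$ takes equal values at the ends of every edge, so it is a constant $v^*$. Summing $s_r=v^*w_r$ over the roots and using (2) gives $\sum_ix_i=v^*N$.

For (ii), note from (3) that $v$ is nonincreasing along descending paths and attains its maximum at a root. An agent satisfying (4) has a value below the maximum, so no descending path from it reaches that root. ∎

Given a split of the roots, we would like to keep the smaller group. The agents cannot count either group, so the groups compete locally instead. One group, $A$, becomes the root set of a new height function. Each member of the other group, $B$, sends a unit load towards $A$. We call the members of $B$ *challengers*.

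**Proposition 4.2 (Halving rule).** *Consider a height function with root set $A$ and a set $B\subseteq V\setminus A$. Let $g_i=1$ on $B$ and $g_i=0$ elsewhere, and define*
$$A^+=\{a\in A: y_a\ge1\},\qquad B^+=\{b\in B:\pi(b,a)=0\text{ for all }a\in A^+\}.$$
*Then $|A^+|+|B^+|\le\frac12(|A|+|B|)$.*

*Proof.* Let $A^-=A\setminus A^+$ and $B^-=B\setminus B^+$. All the load reaching $A^+$ comes from $B^-$, so by (2),
$$|A^+|\le\sum_{a\in A^+}y_a=\sum_{b\in B^-}\sum_{a\in A^+}\pi(b,a)\le|B^-|.$$
All the load of $B^+$ ends in $A^-$, so
$$|B^+|=\sum_{b\in B^+}\sum_{a\in A^-}\pi(b,a)\le\sum_{a\in A^-}y_a\le|A^-|.$$
Adding these gives $|A^+|+|B^+|\le|A^-|+|B^-|$, which is the claim. ∎

It remains to alternate these two steps without a coordinator. Agents cannot wait for the rest of the network to finish a step, because they do not know how long that takes. We therefore let the first agents that qualify begin the next step, and use forced rebroadcasts to pull in all the others. Some agents may be pulled in before they learn that they qualify. This is harmless, since any nonempty subset of the qualified agents serves our purpose.

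The execution consists of *waves* $m=0,1,2,\dots$ Every message carries its type, its wave index and the height of its sender. To *enter* a wave at height $h$, an agent sets $h_i=h$, broadcasts JOIN, and from then on ignores earlier waves. To *start* a wave is to enter it at height zero. We write $R_m$ for the set of agents that start wave $m$.

In an even wave, the loads are $g_i=(x_i,1)$. In an odd wave $m$, the load is $g_i=1$ if $i\in R_{m-1}\setminus R_m$, and $g_i=0$ otherwise. An agent knows its load when it enters the wave. Table 1 specifies the resulting law.

**Table 1. Event-triggered halving law.**

> At time $0$, agent $i$ sets $\hat x_i=x_i$ and starts wave $0$. While in wave $m$, it applies each of the following rules at most once.
>
> 1. *(Forced rebroadcast.)* On receiving a JOIN of wave $m+1$ with height $h$, enter wave $m+1$ at height $h+1$.
>
> The remaining rules are enabled once $d_i$ JOINs of wave $m$ have arrived. These reveal the numbers of parents and children.
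>
> 2. When UP has arrived from every child, compute $y_i$ by (1). If $h_i>0$, broadcast UP with the share $y_i/p_i$.
>
> If $m$ is even:
>
> 3. When $h_i=0$ and $y_i$ is known, or $h_i>0$ and DOWN has arrived from every parent, compute $v_i$ by (3). Set $\hat x_i=v_i$ and broadcast DOWN with $v_i$.
> 4. *(Disagreement.)* Once $v_i$ is known, wait until some received DOWN shows that (4) holds, or some child has sent ALARM. Then start wave $m+1$ if $h_i=0$, and broadcast ALARM otherwise.
>
> If $m$ is odd:
>
> 5. When $h_i=0$ and $y_i$ is known, start wave $m+1$ if $y_i\ge1$, and broadcast YIELD otherwise.
> 6. When $h_i>0$ and YIELD has arrived from every parent, start wave $m+1$ if $g_i=1$, and broadcast YIELD otherwise.

As an illustration, take the path $1$–$2$–$3$ with inputs $0,3,6$ and unit delays. In wave $0$, agents $1$ and $2$ each see a larger value and start wave $1$. Agent $3$ is the only challenger and passes its unit load to agent $2$, which starts wave $2$ alone. It collects $(9,3)$ and announces the value $3$. No trigger fires afterwards.

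## 5 Analysis of the event-triggered halving law

We first check that abandoning a wave does not corrupt its computations. Let $t_m$ be the first time at which some agent starts wave $m$, and set
$$H=\min\{\lfloor D/\rho\rfloor,\,N-1\}\ge D.$$

**Lemma 5.1 (Consistency of waves).** *If wave $m$ is started, every agent enters it by time $t_m+D$. The heights form a height function with root set $R_m$ and values at most $H$. Every $y_i$ or $v_i$ computed in wave $m$ equals the value that (1) and (3) assign for this height function.*

*Proof.* An agent's index increases by one at a time, and each increase is announced by a JOIN. Links preserve order. By induction, an agent receiving a JOIN of wave $m$ therefore has index at least $m-1$, and has index at least $m$ after processing it. Any other message of wave $m$ follows its sender's JOIN, so no message arrives too early to be used. It follows that wave $m$ advances at least one hop per unit time and that no agent skips it.

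An agent of height $h>0$ entered on hearing a neighbor of height $h-1$. Hence the heights form a height function. Tracing these entries back gives a chain of $h+1$ distinct agents and shows that the agent entered no earlier than $t_m+h\rho$. Thus $h\le N-1$ and $h\rho\le D$.

Each neighbor sends at most one message of each type per wave, and the attached height shows whether the sender is a parent or a child. Counting messages therefore tells an agent when it has heard from all its parents or all its children. Each value is computed only after all of its arguments have arrived, so the last claim follows by induction along (1) and (3). ∎

The next result bounds the number of events over the whole execution. In particular, it excludes Zeno behavior.

**Proposition 5.2 (Logarithmic number of waves).** *If wave $2k$ is started, then $|R_{2k}|\le2^{-k}N$. In particular, $k\le\log_2N$.*

*Proof.* We have $R_0=V$. Suppose that wave $2k+2$ is started. By rule 4, $R_{2k+1}\subseteq R_{2k}$. Apply Proposition 4.2 to the heights of wave $2k+1$, with $A=R_{2k+1}$ and $B=R_{2k}\setminus A$.

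An agent that starts wave $2k+2$ by rule 5 lies in $A^+$. By induction on height, an agent sends YIELD only if no descending path leads from it to $A^+$. So an agent that starts wave $2k+2$ by rule 6 lies in $B^+$. Therefore $|R_{2k+2}|\le|A^+|+|B^+|\le|R_{2k}|/2$. ∎

We now show that the waves follow one another quickly and stop only at the correct answer.

**Theorem 5.3 (Exact average in near-diameter time).** *On every network, the event-triggered halving law settles by time $H(10\log_2N+4)$ and sends no message after that time. Each agent broadcasts at most $7\log_2N+3$ messages. In the synchronous model, $H=D$.*

*Proof.* Fix a wave $m$ that is started, and let $\tau=t_m+D+1$. The following bounds hold as long as nobody has started wave $m+1$. By Lemma 5.1, all JOINs arrive by time $\tau$. By downward induction on $h$, an agent of height $h$ knows $y_i$ by time $\tau+H-h$.

Suppose that $m$ is even. By induction on $h$, an agent of height $h$ knows $v_i$ by time $\tau+H+h$. All DOWN messages thus arrive by time $\tau+2H+1$.

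If no agent satisfies (4), rule 4 never fires and wave $m$ is the last. By Proposition 4.1(i), all estimates then equal $\bar x$ from time $\tau+2H$ on. Otherwise, some agent applies rule 4 by time $\tau+2H+1$, and its alarm reaches a root in at most $H$ steps. Hence
$$t_{m+1}\le t_m+D+3H+2.\tag{5}$$

Suppose that $m$ is odd. Every member of $R_m$ is reached, in wave $m-1$, by a descending path from an agent satisfying (4). By Proposition 4.1(ii), $R_m\ne R_{m-1}$, so a challenger exists.

If some root has $y_r\ge1$, wave $m+1$ is started by time $\tau+H$. Otherwise all roots send YIELD by that time. Let $b$ be a challenger of least height. By induction, each agent of height $h<h_b$ sends YIELD by time $\tau+H+h$. Then $b$ applies rule 6 by time $\tau+2H$. In both cases,
$$t_{m+1}\le t_m+D+2H+1.\tag{6}$$

Thus an odd wave is never the last. By Proposition 5.2, there is a last wave $2K$, with $K\le\log_2N$. Adding (5) and (6) gives
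$$t_{2k+2}-t_{2k}\le2D+5H+3\le10H.$$
In the last wave, the estimates are final and the last message is sent within $D+1+2H\le4H$ time units. This proves the time bound.

Finally, an agent sends at most four messages in an even wave, three in an odd wave, and three in the last wave. The total is at most $7K+3$. ∎

**Remark 5.4 (Vector inputs).** The proofs use only that the values in (3) are totally ordered. They apply to vector inputs with the lexicographic order. Averaging indicator vectors then gives the frequency of each symbol of a finite input alphabet, and hence any function of these frequencies, within the same time bound. •

## 6 Finite-precision and terminating implementations

Here we adapt the law to two practical constraints. The first is that messages contain finitely many bits.

Let the inputs lie in $[0,1]$ and fix a tolerance $\varepsilon\in(0,1)$. Let $\eta$ be the power of two with $\varepsilon/6<\eta\le\varepsilon/3$. We make three changes to Table 1.

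- Each input is rounded down to a multiple of $\eta$.
- An agent of height $h$ truncates each coordinate of its share to $1+\lceil\log_2((h+1)^2/\eta)\rceil$ significant binary digits.
- Each root rounds $v_r$ down to a multiple of $\eta$.

None of these changes requires knowledge of the network.

**Theorem 6.1 (Finite-precision implementation).** *The modified law falls silent by time $O(H\log N)$, with all estimates equal and within $\varepsilon$ of $\bar x$. Each agent broadcasts $O(\log N)$ messages of $O(\log(N/\varepsilon))$ bits.*

*Proof.* Let $y_r$ be given by (1) for the rounded inputs, and let $\tilde y_r$ be the value computed with truncation. Truncation at height $h$ multiplies a nonnegative number by a factor in $[1-\eta(h+1)^{-2},1]$. Heights along a descending path are distinct, and $\sum_{h\ge1}(h+1)^{-2}<1$. Expanding over descending paths gives, coordinatewise,
$$(1-\eta)y_r\le\tilde y_r\le y_r.\tag{7}$$

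In an odd wave, define $A^+$ by $\tilde y_a\ge1$. Then $y_a\ge1$ on $A^+$ and $y_a\le3/2$ on $A^-$. The proof of Proposition 4.2 gives $|A^+|\le|B^-|$ and $|B^+|\le\frac32|A^-|$. Hence $|R_{2k+2}|\le\frac35|R_{2k}|$, and there are $O(\log N)$ waves.

Proposition 4.1(ii) and the bounds (5) and (6) do not depend on how the roots obtain their values. So the last wave is even, and in it all $v_i$ equal some $v^*$. Since $s_r/w_r\in[0,1]$, the bound (7) and the rounding at the roots give $|v^*-s_r/w_r|\le2\eta$ for every root $r$. By (2), the average of the rounded inputs is a convex combination of these ratios. Therefore $|v^*-\bar x|\le3\eta\le\varepsilon$.

Every nonzero coordinate of a share lies between $(1-\eta)\eta N^{-N}$ and $N$. Its exponent and its significant digits thus fit in $O(\log(N/\varepsilon))$ bits. So do the heights, the wave indices and the values $v_i$. ∎

The second constraint is that agents may need to know when the answer is final, for instance to use it in a subsequent computation. We return to exact arithmetic.

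**Proposition 6.2 (Termination and repeated averaging).** *In the synchronous model, suppose that the agents know a common bound $U\ge D$.*

(i) *They can halt with the exact average in $O(D\log N+U)$ rounds.*

(ii) *They can solve $Q$ successive averaging problems, whose inputs may depend on earlier answers, in $(7U+4)(Q+\log_2N)$ rounds.*

*Proof.* (i) If wave $m+1$ is ever started, then (5), (6) and Lemma 5.1 show that every agent enters it by time $t_m+5D+2$. Otherwise, every agent holds $\bar x$ and has sent its last message by time $t_m+3D+1$. An agent may therefore halt after spending $5U+3$ rounds in a single wave.

(ii) Divide time into slots of $7U+4$ rounds. At the start of each slot, the wave indices are reset and a set $R$, initially $V$, starts an even wave on the current inputs. An agent that qualifies under rule 5 or 6 does not start a wave. It only records that it belongs to the next set $R$.

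By the proof of Theorem 5.3, an odd wave, if any, starts within $4D+2$ rounds. All its messages arrive within another $3D+2$ rounds. So at the end of the slot every agent knows whether it occurred.

If it did not, all agents hold the exact average. They keep $R$ and move to the next problem. If it did, the proofs of Theorem 5.3 and Proposition 5.2 show that the new set $R$ is nonempty and at most half as large. The latter happens at most $\log_2N$ times in total. ∎

The logarithmic factor is thus paid only once. For example, suppose that the average of the agents' objective functions is smooth and strongly convex, with known constants and condition number $\kappa$. By averaging gradients, anonymous agents can run Nesterov's method on it in $O(U(\sqrt\kappa\log(1/\varepsilon)+\log N))$ rounds. For $U=O(D)$, this matches the rate that Scaman et al. (2017) obtain with a master node and a spanning tree, up to the additive term $D\log N$.

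## 7 Optimal settling time

This section treats the synchronous model with unrestricted messages.

**Theorem 7.1 (Round complexity of average consensus).** *For all integers $5\le D<N$,*
$$\frac1{123}\,D\log_2\frac{4N}{D}\ \le\ T^*(N,D)\ \le\ 2D\log_2\frac{4N}{D}.$$
*The upper bound is attained by an algorithm that knows neither $N$ nor $D$. The lower bound holds even for binary inputs and estimates that only need error below $1/(2N)$.*

We prove the two bounds separately. For a network $\Sigma$ with exactly $N$ agents and diameter exactly $D$, let $\theta(\Sigma)=\lfloor2D\log_2(4N/D)\rfloor$.

The doubling count in the next proof follows the pattern of Hendrickx (2014). The difference is that we do not wait for the whole partition to stabilize. One class that stops splitting is enough, because it can serve as a root set that passes the test of Proposition 4.1(i).

**Proposition 7.2 (Short views determine the average).** *Suppose that an agent of $\Sigma$ and an agent of $\Sigma'$ have the same view at a time $t\ge\max\{\theta(\Sigma),\theta(\Sigma')\}$. Then the two networks have the same average.*

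*Proof.* Assume without loss of generality that the diameter $D$ of $\Sigma$ is at least that of $\Sigma'$. Let $N$ be the size of $\Sigma$.

We first find a time $\tau\le D+2D\log_2(N/D)$ and a class of $\Sigma$ at time $\tau$ that is still a single class at time $\tau+2D$. If the partition stabilizes before time $D$, take $\tau=D$ and any class. Otherwise there are more than $D$ classes at time $D$. If every class splits during a period of $2D$ rounds, the number of classes at least doubles. Since there are at most $N$ classes, this can happen in at most $\log_2(N/D)$ consecutive periods. The required class therefore exists. Let $\gamma$ and $\gamma'$ be its views at times $\tau$ and $\tau+2D$.

We have $t\ge\tau+3D$, and both diameters are at most $D$. The common view at time $t$ therefore shows that the two networks have the same set of views at time $\tau+2D$. Consequently, in each network the set $R$ of agents with view $\gamma$ at time $\tau$ is nonempty, and all its members have view $\gamma'$ at time $\tau+2D$.

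Now run the following procedure in both networks. At time $\tau$, the members of $R$ start a flood. An agent at distance $h\le D$ from $R$ learns $h$ and its number of parents at time $\tau+h$. If $h>0$, it broadcasts its share of the loads $(x_i,1)$ at time $\tau+2D-h$, when the shares of its children have arrived. Each root thus knows $y_r$ at time $\tau+2D$.

This procedure is a single deterministic algorithm, so $y_r$ is a function of $\nu_{\tau+2D}(r)=\gamma'$. Hence $y_r$ is the same pair $(s,w)$ at all roots of both networks. By (2), both averages equal $s/w$. ∎

For the lower bound we need two networks of small diameter that look alike for a long time. We build them from a Markov chain whose boundary condition affects its first letter, but affects no conditional law away from the boundary. The final subdivision of edges is the device used by Dereniowski et al. (2015).

**Proposition 7.3 (Indistinguishable networks).** *For all integers $q,\ell\ge1$, there are networks $\Sigma_0,\Sigma_1$ with binary inputs and the following properties.*

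(i) *They have the same number of agents, at most $2^{22q}\ell$, and their diameters are at most $5\ell$.*

(ii) *The sums of their inputs differ.*

(iii) *Some agent of $\Sigma_0$ and some agent of $\Sigma_1$ have the same view at time $2q\ell-1$.*

*Proof.* *Step 1: the chain.* Let $k=2q$ and $b\in\{0,1\}$. Set $z_{k+1}=b$. For $j=k,\dots,1$, independently let $z_j=z_{j+1}$ with probability $2/3$ and $z_j=1-z_{j+1}$ otherwise. Denote the law of $(z_1,\dots,z_k)$ by $\mu_b$. All its probabilities are positive multiples of $9^{-q}$, and
$$\mu_b(z_1=b)=\tfrac12(1+3^{-k}).\tag{8}$$

Call $\alpha=(z_1,z_3,\dots,z_{k-1})$ the odd word and $\beta=(z_2,z_4,\dots,z_k)$ the even word. Given one word, the letters of the other are independent. The conditional law of $z_1$ depends only on $z_2$, with probabilities in $\{1/3,2/3\}$. For $j\ge2$, that of $z_j$ depends only on $z_{j-1}$ and $z_{j+1}$, with probabilities in $\{1/5,1/2,4/5\}$. This has two consequences.

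(a) The numbers $30^q\mu_b(\alpha\mid\beta)$ and $30^q\mu_b(\beta\mid\alpha)$ are positive integers.

(b) Let $n\le k-1$. Given one word, the law of the letters of the other word with index at most $n$ depends only on the given letters with index at most $n+1$. It does not depend on $b$.

*Step 2: a graph of diameter at most four.* Let $M=8100^q$. Create a *cell* of $M\mu_b(\alpha)$ vertices for each odd word $\alpha$, and a cell of $M\mu_b(\beta)$ vertices for each even word $\beta$. Cell sizes are integers between $900^q$ and $M$, and there are $2M$ vertices in total.

Join each pair of cells $\alpha,\beta$ so that every vertex of $\alpha$ has $30^q\mu_b(\beta\mid\alpha)$ neighbors in $\beta$, and every vertex of $\beta$ has $30^q\mu_b(\alpha\mid\beta)$ neighbors in $\alpha$. Both prescriptions give $30^qM\mu_b(\alpha,\beta)$ edges, and the degrees are smaller than the cell sizes. They are realized by a simple graph: let the vertices of $\alpha$ take consecutive blocks of neighbors, going cyclically through $\beta$.

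Next add edges inside each cell. Let $\delta=90^q$ and identify a cell of size $n$ with $\mathbb Z_n$, so that $4\delta<n\le\delta^2$. Choose a set $J$ of exactly $2\delta$ integers in $[1,n/2)$ that contains $1,\dots,\delta$ and all positive multiples of $\delta$ below $n/2$. Join $u$ to $u\pm j$ for $j\in J$. Every integer in $[1,n/2]$ is a sum of at most two elements of $J$. The cell is therefore $4\delta$-regular with diameter at most two.

The resulting graph is regular of degree $30^q+4\delta$. It has $M(30^q+4\delta)\le5\cdot729000^q\le2^{22q}$ edges. By (a), every vertex reaches every cell in at most two steps, so the diameter is at most four.

*Step 3: the networks.* Replace every edge by a path of $\ell$ edges. Call the old vertices *base agents* and the new ones *interior agents*. The diameter is now at most $5\ell$. The number of agents does not depend on $b$ and is at most $2^{22q}\ell$. This proves (i).

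Give input $z_1$ to each agent of an odd cell, and input $0$ to all other agents. This defines $\Sigma_b$. The sum of the inputs is $M\mu_b(z_1=1)$, so (ii) follows from (8).

*Step 4: the views.* For a base agent $u$ and any integer $t$, let the label $\lambda_t(u)$ consist of the parity of its cell and the letters of its word with index at most $\lfloor t/\ell\rfloor+1$. For an interior agent at position $a$ on the path from $u$ to $u'$, let $\lambda_t$ be the unordered pair
$$\big\{(a,\lambda_{t-a}(u)),\ (\ell-a,\lambda_{t-\ell+a}(u'))\big\}.$$
Each label determines the earlier labels of the same agent.

We claim that for $0\le t<k\ell$, the view $\nu_t$ is a function of $\lambda_t$, and that this function is the same for $b=0$ and $b=1$. At $t=0$, the label determines the input and the degree. For the induction step, it suffices to show that $\lambda_t$ determines, independently of $b$, the multiset of the neighbors' labels at time $t-1$.

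Consider the interior agent above. Its neighbor towards $u$ has label $\lambda_{t-1}(u)$ if $a=1$. Otherwise that neighbor has label
$$\big\{(a-1,\lambda_{t-a}(u)),\ (\ell-a+1,\lambda_{t-\ell+a-2}(u'))\big\}.$$
Both are determined by the agent's own label at time $t$. The other neighbor is treated symmetrically.

Now consider a base agent $u$. The label at time $t-1$ of its neighbor on the path to $u'$ is determined by $\lambda_t(u)$ and $\lambda_{t-\ell}(u')$. The latter lists the letters of $u'$ with index at most $n=\lfloor t/\ell\rfloor\le k-1$. For the $4\delta$ vertices $u'$ in the cell of $u$, it equals $\lambda_{t-\ell}(u)$. Among the other $30^q$ vertices $u'$, each possible list occurs $30^q$ times its conditional probability given the word of $u$. By (b), these counts depend only on $\lambda_t(u)$ and not on $b$. This proves the claim.

Agents of the all-zero odd cell have the same labels in both networks, so (iii) follows. ∎

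*Proof of Theorem 7.1.* For the upper bound, the agents compute their views by broadcasting them. At time $t$, agent $i$ looks for a network $\Sigma'$ with $\theta(\Sigma')\le t$ in which some agent has view $\nu_t(i)$. It outputs the average of such a network if there is one, and $x_i$ otherwise. The search is finite, since such a network has at most $2^t$ agents and all its inputs appear in $\nu_t(i)$.

For $t\ge\theta(\Sigma)$, the true network $\Sigma$ qualifies, and by Proposition 7.2 every qualifying network has the correct average. The expression $2D\log_2(4N/D)$ is increasing in $N$, and in $D$ for $D\le N$. This gives the upper bound.

For the lower bound, consider two networks with binary inputs, the same size at most $N$, and different input sums. Their averages differ by at least $1/N$. If two of their agents have the same view at time $t$, then one of these agents has error at least $1/(2N)$ at that time. Let $T$ be any time from which an algorithm guarantees a smaller error.

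Take a path of $D+1$ agents with all inputs zero, and the same path with a one at an endpoint. The opposite endpoint has the same view in both at time $D-1$, so $T\ge D$.

Next let $\ell=\lfloor D/5\rfloor\ge D/9$ and $q=\lfloor\frac1{22}\log_2(N/D)\rfloor$. If $q\ge1$, Proposition 7.3 gives $T\ge2q\ell\ge2qD/9$. For $q=0$ this inequality is trivial. Therefore
$$D\log_2\frac{4N}{D}\le24D+22qD\le24T+99T=123T.\qquad∎$$

## 8 Conclusions

We have shown that deterministic average consensus on fixed anonymous broadcast networks takes $\Theta(D\log(2N/D))$ rounds. Anonymity thus costs a logarithmic factor over the diameter. A disagreement trigger and a forced rebroadcast, combined with a local halving rule, achieve $O(D\log N)$ rounds with logarithmically many short messages per agent and no global information.

The results assume a fixed undirected graph and reliable links, and the halving rule uses both directions of each link. When $D=N^{1-o(1)}$, our optimal algorithm exchanges entire views, and we do not know whether short messages suffice. Other questions for future work are the dependence on the diameter for directed graphs and the recovery from link failures.

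## References

- Attiya, H., Snir, M., and Warmuth, M. K. (1988). Computing on an anonymous ring. *Journal of the ACM*, 35(4).
- Chang, E. J. H. (1982). Echo algorithms: Depth parallel operations on general graphs. *IEEE Transactions on Software Engineering*, 8(4).
- Dereniowski, D., Kosowski, A., and Pająk, D. (2015). Distinguishing views in symmetric networks: A tight lower bound. *Theoretical Computer Science*, 582. arXiv:1407.2511.
- Di Luna, G. A., and Baldoni, R. (2015). Investigating the cost of anonymity on dynamic networks. arXiv:1505.03509.
- Di Luna, G. A., and Viglietta, G. (2023). Optimal computation in leaderless and multi-leader disconnected anonymous dynamic networks. *DISC*. arXiv:2207.08061.
- Di Luna, G. A., and Viglietta, G. (2026). Computation in anonymous directed dynamic networks: Exact worst-case termination time and network-wise intractability. arXiv:2611.01761.
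- Hendrickx, J. M. (2014). Views in a graph: To which depth must they be equal? *IEEE Transactions on Parallel and Distributed Systems*, 25(7).
- Hendrickx, J. M., Jungers, R. M., Olshevsky, A., and Vankeerberghen, G. (2014). Graph diameter, eigenvalues, and minimum-time consensus. *Automatica*, 50(2).
- Kempe, D., Dobra, A., and Gehrke, J. (2003). Gossip-based computation of aggregate information. *FOCS*.
- Michail, O., Chatzigiannakis, I., and Spirakis, P. G. (2013). Naming and counting in anonymous unknown dynamic networks. *SSS*.
- Nedić, A., Olshevsky, A., Ozdaglar, A., and Tsitsiklis, J. N. (2009). On distributed averaging algorithms and quantization effects. *IEEE Transactions on Automatic Control*, 54(11).
- Norris, N. (1995). Universal covers of graphs: Isomorphism to depth $n-1$ implies isomorphism to all depths. *Discrete Applied Mathematics*, 56(1).
- Nowzari, C., and Cortés, J. (2016). Distributed event-triggered coordination for average consensus on weight-balanced digraphs. *Automatica*, 68. arXiv:1407.7921.
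- Olshevsky, A. (2017). Linear time average consensus and distributed optimization on fixed graphs. *SIAM Journal on Control and Optimization*, 55(6). arXiv:1411.4186.
- Scaman, K., Bach, F., Bubeck, S., Lee, Y. T., and Massoulié, L. (2017). Optimal algorithms for smooth and strongly convex distributed optimization in networks. *ICML*.
- Sundaram, S., and Hadjicostis, C. N. (2007). Finite-time distributed consensus in graphs with time-invariant topologies. *American Control Conference*.
- Viglietta, G. (2024). History trees and their applications. *SIROCCO*. arXiv:2404.02673.
- Yamashita, M., and Kameda, T. (1996). Computing on anonymous networks: Part I. *IEEE Transactions on Parallel and Distributed Systems*, 7(1).
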